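\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\mS}{\mathbb S}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spf}{\mathrm{Sp}^{\mathrm{fin}}}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\to}{\longrightarrow}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{rk}[equation]{Remark}

\begin{document}

\title{A short proof of the lower bound for the $p$-order}
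\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In the derived category of a ring, a cone $X/p$ of multiplication by a prime $p$
is always annihilated by $p$. In stable homotopy theory this fails for $p=2$,
and for odd $p$ it holds with only a limited amount of coherence.
Schwede~\cite{Sch10,Sch12} made this difference into a numerical invariant of
triangulated categories, the \emph{$p$-order} (Definition~\ref{def-order}).
He showed that it is infinite for categories with a differential graded model,
and he bounded it from below for all \emph{topological} triangulated categories,
the homotopy categories of stable cofibration categories.

This note gives a short proof of that lower bound, which is the main theorem
of~\cite{Sch12} (Theorem~8.2 there). For every prime $p$ and every topological
triangulated category $\cT$, we show in Theorem~\ref{thm-main}:
\begin{itemize}
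\item Every object of $\cT$ of the form $X/p$ has $p$-order at least $p-2$.
\item The category $\cT$ has $p$-order at least $p-1$.
\end{itemize}
A separate calculation of Schwede, which we neither use nor repeat, shows that
finite $p$-local spectra attain these bounds.

The original proof is the only one we know of. It equips $X/p$ with a coherent
action of the symmetric powers of a Moore space, identifies these powers by
means of Bredon cohomology, and carries the action through the successive cones
in the definition of order. We replace all of this by a vanishing condition on
morphism groups. Call an object $Y$ \emph{$k$-sparse} if $p\cdot Y=0$ and
$[\Sigma^iY,Y]=0$ for $1\leq i\leq 2k-2$. For odd $p$ the mod-$p$ Moore spectrum
is $(p-2)$-sparse, by Serre's theorem on the first $p$-torsion in the stable
stems. The object $X/p$ need not be sparse, but it is the \emph{image of a sparse
object under an exact functor}. The new observation is that this weaker property
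passes to the cones in question, with $k$ lowered by one. Each cone is the image
of an object of a comma category, and an exact sequence shows that this object is
sparse. No multiplication on the Moore spectrum, no coherent action and no
equivariant topology is needed.

We work with stable $\infty$-categories. This brings a second saving, for which
we claim no credit: standard theorems of Cisinski and Lurie provide an action of
finite spectra, in place of the frames of \cite[Sec.\,5--6]{Sch12}. These
theorems involve neither a prime nor the notion of order. Our contribution is the
argument that replaces \cite[Sec.\,7--8]{Sch12}. From that paper the proof takes
only what is needed to state the theorem.

Sections~\ref{sec-topological} and~\ref{sec-order} recall the definitions.
Section~\ref{sec-sparse} contains two lemmas on sparse objects, and
Section~\ref{sec-main} deduces the theorem. Appendix~\ref{app} spells out the
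routine passage from cofibration categories to $\infty$-categories.

\section{Topological triangulated categories}\label{sec-topological}

A \emph{cofibration category} \cite{Br}, \cite[Def.\,1.1]{Sch12} is a category
$\cA$ with an initial object $\ast$ and two classes of morphisms, the
cofibrations and the weak equivalences, both containing the isomorphisms.
Cofibrations are closed under composition and include all morphisms out of
$\ast$. Weak equivalences have the 2-out-of-3 property. The pushout of a
cofibration along any morphism exists and is a cofibration; it is a weak
equivalence if the original cofibration is. Finally, each morphism factors as a
cofibration followed by a weak equivalence. We write $\Ho(\cA)$ for the
localization at the weak equivalences. As usual, we enlarge the universe so that
$\cA$ is small.

Suppose that $\ast$ is also terminal. Factor $U\to\ast$ as a cofibration
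$U\to CU$ followed by a weak equivalence, and set $\Sigma U=CU/U$. This defines
an endofunctor of $\Ho(\cA)$, and $\cA$ is \emph{stable} if that functor is an
equivalence. In this case $\Ho(\cA)$ is triangulated. Up to isomorphism, its
distinguished triangles are the sequences $U\to V\to V/U\to\Sigma U$ associated
with cofibrations $U\to V$.

\begin{defn}[{\cite[Def.\,1.4]{Sch12}}]
The \emph{topological} triangulated categories are those that admit an exact
equivalence to $\Ho(\cA)$ for some stable cofibration category $\cA$.
\end{defn}

The homotopy category of a stable $\infty$-category is triangulated by cofiber
sequences \cite[Thm.\,1.1.2.14]{Lu}. The following comparison is well known; we
include a proof in Appendix~\ref{app}.

\begin{prop}\label{prop-compare}
For every stable cofibration category $\cA$ there is a stable $\infty$-category
with homotopy category $\Ho(\cA)$ such that the two triangulations have the same
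cones. That is, a pair of composable morphisms begins a distinguished triangle
in one triangulation if and only if it does so in the other.
\end{prop}

Let $\Spf$ be the stable $\infty$-category of finite spectra, and $\mS$ the
sphere spectrum. We use that $\Spf$ is freely generated by $\mS$.

\begin{theorem}[Lurie]\label{thm-free}
For every stable $\infty$-category $\cC$, evaluation at $\mS$ is an equivalence
from the $\infty$-category of exact functors $\Spf\to\cC$ to $\cC$.
\end{theorem}

This is \cite[Cor.\,1.4.4.6]{Lu}, applied to $\Ind(\cC)$. Indeed, colimit
preserving functors out of $\Sp=\Ind(\Spf)$ correspond to exact functors out of
$\Spf$, and an exact functor $\Spf\to\Ind(\cC)$ lands in $\cC$ precisely when its
value at $\mS$ does. We write $A\mapsto A\otimes K$ for the exact functor with
$\mS\otimes K=K$.

\section{Order}\label{sec-order}

From now on $p$ is a fixed prime. For an object $K$ of a triangulated category,
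$p\cdot K$ is $p$ times the identity of $K$, and $\pi:K\to K/p$ is the morphism
to a cone of $p\cdot K$. An \emph{extension} of $f:K\to X$ is a morphism
$\bar f:K/p\to X$ with $\bar f\pi=f$. An extension exists if and only if $pf=0$.

\begin{defn}[{\cite[Def.\,2.1]{Sch12}}]\label{def-order}
The statement that an object $X$ of a triangulated category $\cT$ has
\emph{$p$-order at least $k$} is defined by recursion. For $k=0$ it always holds.
For $k\geq1$ it means that each morphism $f:K\to X$, with arbitrary source, has
an extension whose cone has $p$-order at least $k-1$. The $p$-order of $\cT$ is
that of its zero object.
\end{defn}

Order is invariant under isomorphism, and it depends only on the underlying
additive category and its cones. So Proposition~\ref{prop-compare} allows us to
compute it in a stable $\infty$-category, meaning in its homotopy category.

Let $M=\mS/p$ be the Moore spectrum and $\iota:\mS\to M$ the inclusion of the
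bottom cell. The functor $-\otimes K$ is exact, so in a stable $\infty$-category
we can, and will, take $\pi:K\to K/p$ to be
\[ \iota\otimes K\ :\ K\ \to\ M\otimes K\ . \]

\section{Sparse objects}\label{sec-sparse}

For objects $X,Y$ of a stable $\infty$-category and $i\geq0$ we write
$[X,Y]_i=[\Sigma^iX,Y]=\pi_i\Map(X,Y)$. The triangle that defines $X/p$ gives
exact sequences
\begin{equation}\label{eq-mod p}
[X,Y]_{i+1}\ \to\ [M\otimes X,Y]_i\ \to\ [X,Y]_i\ .
\end{equation}

\begin{defn}
Let $k\geq1$. An object $Y$ of a stable $\infty$-category is \emph{$k$-sparse} if
$p\cdot Y=0$ and $[Y,Y]_i=0$ for $1\leq i\leq 2k-2$.
\end{defn}

A $k$-sparse object is $j$-sparse for all $1\leq j\leq k$. Our only computational
input is Serre's theorem \cite[Ch.\,V]{Se}: \emph{for $0<i<2p-3$, the group
$\pi_i\mS$ is finite of order prime to $p$.}

\begin{lemma}\label{lem-Moore}
If $p$ is odd, then $p\cdot M=0$ and $[M,M]_i=0$ for $1\leq i\leq 2p-5$.
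In particular, $M$ is $(p-2)$-sparse.
\end{lemma}
\begin{proof}
Multiplication by $p$ is injective on $\pi_0\mS=\mZ$ and bijective on $\pi_i\mS$
for $1\leq i\leq 2p-4$. Hence $\pi_0M=\mZ/p$, and $\pi_iM=0$ for
$1\leq i\leq 2p-4$. The exact sequence~\eqref{eq-mod p}, with $X=\mS$ and $Y=M$,
now shows that $[M,M]_i$ embeds in $\pi_iM$ for $0\leq i\leq 2p-5$.
\end{proof}

\begin{construction}
Let $Y$ be an object of a stable $\infty$-category $\cD$. We form the comma
category
\[ \cD_Y\ =\ \Spf\times_{\cD}\Fun(\Delta^1,\cD)\ , \]
the pullback of $-\otimes Y$ and the source functor. Its objects are triples
$(A,Z,g)$, where $A$ is a finite spectrum, $Z$ is an object of $\cD$ and
$g:A\otimes Y\to Z$ is a morphism. Like every lax pullback of exact functors,
$\cD_Y$ is stable, and the projections to $A$ and $Z$ are exact
\cite[Def.\,5, Lemma~8]{Ta}. Mapping spaces in a pullback of $\infty$-categories
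are pullbacks (compare \cite[Rem.\,6]{Ta}), so for $W=(A,Z,g)$ we have
\[ \Map(W,W)\ \simeq\ \Map(A,A)\times_{\Map(A\otimes Y,Z)}\Map(Z,Z)\ . \]
For $i\geq0$ this gives an exact sequence
\begin{equation}\label{eq-MV}
[A\otimes Y,Z]_{i+1}\ \to\ [W,W]_i\ \to\ [A,A]_i\oplus[Z,Z]_i\ ,
\end{equation}
whose second map is the homomorphism induced by the projections.
\end{construction}

\begin{lemma}\label{lem-glue}
Let $2\leq k\leq p-1$, let $Y$ be a $k$-sparse object of $\cD$, and let
$r:M\otimes Y\to Y$ be any morphism. Then the object $W=(M,Y,r)$ of $\cD_Y$ is
$(k-1)$-sparse.
\end{lemma}
\begin{proof}
Let $0\leq i\leq 2k-4$. The groups $[Y,Y]_{i+1}$ and $[Y,Y]_{i+2}$ vanish, so
$[M\otimes Y,Y]_{i+1}=0$ by~\eqref{eq-mod p}. By~\eqref{eq-MV}, the group
$[W,W]_i$ therefore embeds in $[M,M]_i\oplus[Y,Y]_i$. Both $M$ and $Y$ are
$(k-1)$-sparse, the former by Lemma~\ref{lem-Moore}. So this direct sum is
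annihilated by $p$ for $i=0$, and it is zero for $1\leq i\leq 2k-4$.
\end{proof}

\section{The lower bound for the $p$-order}\label{sec-main}

The next proposition links sparseness to order. In its proof, the test morphism
$f:K\to F(Y)$ affects only the new functor, and not the new sparse object. This
is why we need to know nothing about $K$.

\begin{prop}\label{prop-key}
Let $F:\cD\to\cC$ be an exact functor between stable $\infty$-categories, and let
$Y$ be a $k$-sparse object of $\cD$, where $1\leq k\leq p-1$. Then $F(Y)$ has
$p$-order at least $k$.
\end{prop}
\begin{proof}
We use induction on $k$, for all $\cC$, $\cD$, $F$ and $Y$ at once. Let
$f:K\to F(Y)$ be a morphism in $\cC$. Both $-\otimes K$ and $F(-\otimes Y)$ are
exact functors $\Spf\to\cC$, so Theorem~\ref{thm-free} provides a natural
transformation
\[ \varphi_A\ :\ A\otimes K\ \to\ F(A\otimes Y)
\qquad\text{with}\qquad \varphi_{\mS}=f\ . \]
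Since $p\cdot Y=0$, the identity of $Y$ has an extension $r:M\otimes Y\to Y$.
We set $\bar f=F(r)\circ\varphi_M$. This is an extension of $f$, because
\[ \bar f\circ(\iota\otimes K)\ =\ F(r)\circ F(\iota\otimes Y)\circ\varphi_{\mS}
\ =\ f \]
in the homotopy category. For $k=1$ there is nothing more to prove.

For $k\geq2$ we define $G:\cD_Y\to\cC$ by
\[ G(A,Z,g)\ =\ \cofib\Big(A\otimes K\ \xra{\ \varphi_A\ }\ F(A\otimes Y)\
\xra{\ F(g)\ }\ F(Z)\Big)\ . \]
As the cofiber of a natural transformation between exact functors on $\cD_Y$,
this is an exact functor. Its value at $(M,Y,r)$ is a cone of $\bar f$. The
object $(M,Y,r)$ is $(k-1)$-sparse by Lemma~\ref{lem-glue}, so by induction the
cone of $\bar f$ has $p$-order at least $k-1$.
\end{proof}

\begin{theorem}[Schwede]\label{thm-main}
Let $p$ be a prime and $\cT$ a topological triangulated category. Then $X/p$ has
$p$-order at least $p-2$ for all objects $X$ of $\cT$, and $\cT$ has $p$-order at
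least $p-1$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop-compare} we may assume that $\cT$ is the homotopy
category of a stable $\infty$-category $\cC$. The first claim is empty for $p=2$.
For odd $p$, the object $X/p$ is the image of $M$ under the exact functor
$-\otimes X:\Spf\to\cC$. As $M$ is $(p-2)$-sparse by Lemma~\ref{lem-Moore}, the
first claim follows from Proposition~\ref{prop-key}.

Every morphism $K\to0$ has the extension $K/p\to0$, with cone $(\Sigma K)/p$.
This cone has $p$-order at least $p-2$, so the zero object has $p$-order at least
$p-1$.
\end{proof}

\begin{rk}
Schwede shows that $M$ has $p$-order at most $p-2$ among finite $p$-local spectra
\cite[Thm.\,4.2]{Sch12}. So Theorem~\ref{thm-main} is sharp. For odd $p$ and
$k=p-1$, the vanishing range in Proposition~\ref{prop-key} is sharp as well: by
Lemma~\ref{lem-Moore}, the Moore spectrum misses it by a single degree.
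\end{rk}

\begin{rk}
Order can be defined with any integer $n\geq2$ in place of $p$. If $p$ is the
smallest prime factor of $n$, then $n$ acts bijectively on $\pi_i\mS$ for
$0<i<2p-3$. So the same proof, with $M=\mS/n$ and with $n\cdot Y=0$ in the
definition of sparseness, shows that $X/n$ has $n$-order at least $p-2$ and that
$\cT$ has $n$-order at least $p-1$.
\end{rk}

\begin{rk}
The outline of the induction is Schwede's: one looks for a property of objects
that passes, weakened by one step, to the cone of a well-chosen extension. In
\cite[Prop.\,8.1]{Sch12} that property is the existence of a coherent action of a
Moore space. The idea that the gap in the $p$-primary stable stems makes the
Moore spectrum behave like $\mZ/p$ in a range is classical. It underlies the fact
that $M$ has an $A_{p-1}$-structure; see \cite{An} and \cite{Bh}. The comma
category is a standard gluing construction, for which we followed
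Tamme~\cite{Ta}. We have not seen its use in Lemma~\ref{lem-glue} and
Proposition~\ref{prop-key} elsewhere.
\end{rk}

\appendix
\section{Localization, suspension and cones}\label{app}

We derive Proposition~\ref{prop-compare} from two general results.
\begin{itemize}
\item Let $\gamma:\cA\to\cC$ be the $\infty$-categorical localization of a
cofibration category at its weak equivalences. Then $\cC$ has finite colimits,
and $\gamma$ preserves the initial object and pushouts along cofibrations
(the dual of \cite[Prop.\,7.5.6]{Ci}).
\item A pointed $\infty$-category with finite colimits is stable if its
suspension functor is an equivalence \cite[Cor.\,1.4.2.27]{Lu}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop-compare}]
Let $\cA$ be a stable cofibration category and $\cC$ its localization as above.
By the universal properties, the homotopy category of $\cC$ is $\Ho(\cA)$.

The morphisms $U\to\ast$ of $\cA$ descend to a natural transformation from the
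identity of $\cC$ to the constant functor at $\ast$, whose component at $\ast$ is
the identity. By naturality, the identity map of each space $\Map(U,\ast)$ is
homotopic to a constant map. So the initial object $\ast$ is terminal, and $\cC$
is pointed.

The functor $\gamma$ takes the square that defines $CU/U$ to a pushout square in
which $CU$ is a zero object. The suspension of a morphism of $\cA$ is defined by
a zigzag of maps between such squares \cite[App.\,A]{Sch12}. Hence the suspension
functor $\Sigma$ of $\cC$ induces that of $\Ho(\cA)$, which is an equivalence. In
particular $\Sigma$ is essentially surjective, and the maps
\[ \sigma_U\ :\ \Map(U,V)\ \to\ \Map(\Sigma U,\Sigma V) \]
are bijective on $\pi_0$. Since $\Sigma$ preserves finite colimits,
$\sigma_{\Sigma U}$ is equivalent to $\Omega\sigma_U$. So every $\sigma_U$ is
bijective on all homotopy groups at the zero morphism. It is also a map of loop
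spaces, because $U$ is a suspension, and so it is an equivalence. Thus $\Sigma$
is an equivalence and $\cC$ is stable.

Finally, every morphism of $\Ho(\cA)$ begins a distinguished triangle, so it is
isomorphic to the image of a cofibration $U\to V$. The sequence $U\to V\to V/U$
begins a distinguished triangle of $\Ho(\cA)$, and $\gamma$ takes it to a cofiber
sequence of $\cC$. A distinguished triangle is determined up to isomorphism by
its first morphism, so the two triangulations have the same cones.
\end{proof}

\end{document}
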